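\documentclass[12pt,onecolumn]{IEEEtran}
\usepackage{cite}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\allowdisplaybreaks

\begin{document}
\title{Exact Recovery with Side Information:\\ A Short Proof of the Phase Transition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Saad and Nosratinia determined how side information about node labels moves the exact recovery threshold of the binary stochastic block model. This paper gives one short, self-contained proof of all their thresholds: for noisy labels, for partially revealed labels, and for multiple features. In the converse, the dependence between nodes is handled by the Cauchy--Schwarz inequality alone, because an edge has only two endpoints. This shows that below the threshold every detector fails with probability tending to one. For achievability, side information that is strong enough to move the threshold already labels almost every node correctly, independently of the edges, so one round of voting and one Chernoff bound suffice. In the remaining case the graph alone is enough, and a short proof of that classical fact is included.
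\end{abstract}

\section{Introduction}

The stochastic block model (SBM) is the standard random graph model for community detection~\cite{survey}. In its binary form, each node carries a hidden label, and two nodes are more likely to be adjacent if their labels agree. Exact recovery asks for both communities, without a single misplaced node. When the edge probabilities are $a\frac{\log n}{n}$ within a community and $b\frac{\log n}{n}$ across, exact recovery from the graph has a phase transition at $(\sqrt a-\sqrt b)^2=2$~\cite{ABH,MNS}.

Saad and Nosratinia~\cite{SN} found the phase transition when non-graphical side information is also observed at each node. Their converse follows~\cite{ABH}: it passes to a subset of $n/\log^3 n$ nodes, controls the edges inside that subset, and applies a change of measure in each parameter regime. Their algorithm splits the edges at random, runs the recovery algorithm of~\cite{Massoulie} on one part, and repairs the result with the other. Each type of side information is treated in turn.

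Several later works revisit these thresholds. A converse left open in~\cite{SN} was supplied in~\cite{SN19}. Esmaeili {\em et al.}~\cite{ESN} attained the thresholds with a semidefinite program for each type of side information, taking the converses from~\cite{SN}. Dreveton {\em et al.}~\cite{DFF} studied maximum likelihood in a much broader model using general large deviation theorems. Gaudio and Joshi~\cite{GJ} gave an optimal spectral algorithm, based on entrywise eigenvector analysis. Most recently, Asadi {\em et al.}~\cite{ADJP} corrected the necessary condition of~\cite{DFF}, expressed the threshold for any number of communities through a ``Chernoff--TV divergence,'' and attained it with a two-stage algorithm.

The aim of this paper is a simpler proof, not a new threshold. Everything that concerns side information rests on three lemmas: an induction on Cauchy--Schwarz, an application of Stirling's formula, and a Chernoff bound. There is no auxiliary subset of nodes, second moment computation, edge splitting, weak recovery subroutine, or eigenvector analysis. No theorem about block models is assumed, not even the threshold without side information.

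\section{System Model and Contributions}

The labels $x_1,\ldots,x_n$ are independent and uniform on $\{\pm1\}$. Fix $a\ge b>0$, and write $L\triangleq\log n$ and $T\triangleq\log(a/b)$. Given $x$, each pair of distinct nodes is joined independently, with probability $p=aL/n$ if the labels agree and $q=bL/n$ otherwise. The adjacency matrix is $A$. Node $i$ also has side information $y_i$ in a countable alphabet, with distribution $P_+$ if $x_i=1$ and $P_-$ if $x_i=-1$. Given $x$, the $y_i$ and the edges are all independent. The alphabet and $P_\pm$ may depend on $n$ in any way. The log-likelihood ratio (LLR) of the side information is
\[
h(y)\triangleq\log\frac{P_+(y)}{P_-(y)}\in[-\infty,\infty],\qquad h_i\triangleq h(y_i).
\]
A detector $\hat x$ knows the parameters and observes $A$ and $\boldsymbol y=(y_1,\ldots,y_n)$. It achieves exact recovery if $\PP(\hat x=\pm x)\to1$. The global sign is settled in Remark~\ref{rem:sign}.

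The graph enters the threshold through the functions
\[
u(t)\triangleq\frac a2e^{-tT},\qquad v(t)\triangleq\frac b2e^{tT},\qquad g(t)\triangleq\frac{a+b}2-u(t)-v(t),\qquad 0\le t\le1 .
\]
Note that $g$ is concave, $g'=T(u-v)$, $g(0)=0$, and $g(1-t)=g(t)$. Its maximum is $g(\frac12)=\frac12(\sqrt a-\sqrt b)^2$. For real $s$ define
\[
\phi(s)\triangleq\min_{0\le t\le 1}e^{-Lg(t)-ts},
\]
and let $\phi(+\infty)\triangleq0$. If $P_+(y)$ and $P_-(y)$ are both positive, the symmetry of $g$ gives
\begin{equation}\label{eq:r}
r(y)\triangleq\min_{0\le t\le1}n^{-g(t)}P_+(y)^{1-t}P_-(y)^t=P_+(y)\,\phi(h(y))=P_-(y)\,\phi(-h(y)).
\end{equation}
Otherwise set $r(y)\triangleq0$. The error exponent $\theta_n\in[0,\infty]$ is defined by
\begin{equation}\label{eq:theta}
n^{-\theta_n}\triangleq\sum_y r(y)=\EE[\phi(x_ih_i)\mid x].
\end{equation}
The quantity $\theta_n\log n$ is the Chernoff--TV divergence of~\cite{ADJP} for this model.

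The contributions are the following.
\begin{itemize}
\item If $\limsup\theta_n<1$, every detector fails with probability tending to one (Theorem~\ref{th:nec}). The proof treats all $n$ nodes at once by a special case of Finner's inequality~\cite{Finner}. That inequality has other uses in random graphs~\cite{GLSS,PRW}, but we are not aware of an earlier use in an exact recovery converse.
\item If $\liminf\theta_n>1$, a polynomial-time detector achieves exact recovery (Theorem~\ref{th:suf}). Whenever the side information is needed, the detector is a single vote. It replaces the two-step algorithm of~\cite{SN}, which is not analyzed here.
\item Evaluating $\theta_n$ gives all the necessary and sufficient conditions of~\cite[Theorems 1--6]{SN} (Sections~\ref{sec:noisy}--\ref{sec:features}). As in~\cite{SN}, the case of equality in these conditions is not addressed.
\end{itemize}

\begin{remark}
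Several ingredients are borrowed. Testing one node with all other labels revealed, and bounding its error from below by a single pair of neighbor counts, follows~\cite{ABH,AS}. Inequality~\eqref{eq:overlap} appears in~\cite{ADJP}, where it shows when side information cannot help. Starting a vote from the side information is the degree-profiling idea of~\cite{GJ}. For the graph alone, we use the dual certificate of~\cite{HWX,Bandeira} and the moment comparison of~\cite{BvH,LvHY}. All of these are proved below in the form needed. Beyond textbook inequalities, the only outside fact is that the semidefinite program in Table~\ref{tab:alg} can be solved to the stated accuracy in polynomial time~\cite{GLS}.
\end{remark}

Call $x$ {\em typical} if $|\sum_jx_j|\le n^{2/3}$. By Hoeffding's inequality, $x$ is typical except with probability at most $2\exp(-n^{1/3}/2)$. We write $\PP_x$ and $\EE_x$ for conditioning on $x$. Throughout, $n$ is large, and $o(\cdot)$ terms are uniform over typical $x$, nodes $i$, outcomes $y$, and $t\in[0,1]$.

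\section{Arbitrary Side Information}

We begin with the effect of one label on the likelihood. Let $x^{(i)}$ be $x$ with its $i$th label flipped. Let $S_i\triangleq\sum_jA_{ij}x_ix_j$ be the number of neighbors of $i$ in its own community minus the number in the other. With $\rho\triangleq\log\frac{1-q}{1-p}=O(L/n)$,
\begin{equation}\label{eq:flip}
\Lambda_i\triangleq\log\frac{\PP(A,\boldsymbol y\mid x)}{\PP(A,\boldsymbol y\mid x^{(i)})}=x_ih_i+(T+\rho)S_i-\rho\sum_{j\ne i}x_ix_j .
\end{equation}
The maximum likelihood (ML) detector can output $x$ only if $\Lambda_i\ge0$ for every $i$.

\subsection{Necessary Conditions}

\begin{theorem}\label{th:nec}
Every detector satisfies
\[
\PP(\hat x=\pm x)\le2\exp\big(-n^{1-\theta_n-o(1)}\big)+4\exp\big(-n^{1/3}/2\big).
\]
In particular, this probability tends to zero if $\limsup\theta_n<1$.
\end{theorem}

\begin{IEEEproof}
The events $\{\Lambda_i\ge0\}$ are dependent, but each edge affects only two of them. The first lemma says that this costs only a square root.

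\begin{lemma}[Finner~\cite{Finner}]\label{le:finner}
Let $f_1,\ldots,f_n$ be bounded nonnegative functions of independent random variables $\omega_1,\ldots,\omega_m$. If each variable is an argument of at most two of the functions, then $\EE\prod_if_i\le\prod_i(\EE f_i^2)^{1/2}$.
\end{lemma}

\begin{IEEEproof}
Use induction on $m$, the case $m=0$ being trivial. Let $\EE'$ average over $\omega_m$ only, and put $\tilde f_i\triangleq(\EE'f_i^2)^{1/2}$. At most two factors involve $\omega_m$, so Cauchy--Schwarz gives $\EE'\prod_if_i\le\prod_i\tilde f_i$. The $\tilde f_i$ satisfy the hypothesis with $m-1$ variables, and $\EE\tilde f_i^2=\EE f_i^2$.
\end{IEEEproof}

Given $x$, apply the lemma to the indicators of $\{\Lambda_i\ge0\}$, with the edges and the $y_i$ as variables:
\begin{equation}\label{eq:product}
\PP_x(\text{ML outputs }x)\le\prod_i\PP_x(\Lambda_i\ge0)^{1/2}\le\exp\Big(-\frac12\sum_i\PP_x(\Lambda_i<0)\Big).
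\end{equation}
To bound the sum, it is enough to count nodes whose side information does not favor their true label.

\begin{lemma}\label{le:lower}
Let $a>b$ and let $x$ be typical. If $s\triangleq x_ih_i\in(-\infty,0]$, then $\PP_x(\Lambda_i<0\mid y_i)\ge n^{-o(1)}\phi(s)$.
\end{lemma}

\begin{IEEEproof}
The concave function $Lg(t)+ts$ has derivative $s\le0$ at $\frac12$. Its maximum on $[0,1]$ is therefore attained at some $t\le\frac12$, where
\begin{equation}\label{eq:opt}
Lg'(t)+s\le0,\qquad t\,\big(Lg'(t)+s\big)=0 .
\end{equation}
Write $u=u(t)$ and $v=v(t)$; both lie in $[\frac b2,\frac a2]$. Consider the event that $i$ has exactly $\lfloor uL\rfloor-1$ neighbors in its own community and exactly $\lceil vL\rceil$ in the other. On this event, \eqref{eq:flip} and~\eqref{eq:opt} give
\[
\Lambda_i=s+TS_i+o(1)\le s+Lg'(t)-T+o(1)<0 .
\]
The two counts are binomial, independent of each other and of $y_i$. By Stirling's formula, a binomial variable with $(\frac12+o(1))n$ trials and success probability $\lambda L/n$ equals a given integer $wL+O(1)$ with probability
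\[
\exp\Big(L\Big[w-\frac\lambda2-w\log\frac{2w}\lambda\Big]+o(L)\Big),
\]
uniformly for $w\in[\frac b2,\frac a2]$ and $\lambda\in\{a,b\}$. For $(w,\lambda)=(u,a)$ and $(v,b)$, the logarithm is $-tT$ and $tT$ respectively. Hence the event has probability $\exp(-Lg(t)+tLg'(t)+o(L))$. By~\eqref{eq:opt} this is $\phi(s)e^{o(L)}$.
\end{IEEEproof}

Let $a>b$ and let $x$ be typical. For every outcome $y$ with $r(y)>0$, the inequality $x_ih(y)\le0$ holds on a whole community, hence for at least $n/3$ nodes. By Lemma~\ref{le:lower} and~\eqref{eq:r}, each of these nodes has $\PP_x(y_i=y,\ \Lambda_i<0)\ge n^{-o(1)}r(y)$. Summing over $y$ gives
\[
\sum_i\PP_x(\Lambda_i<0)\ge n^{1-\theta_n-o(1)} .
\]
Substituting in~\eqref{eq:product} and allowing for atypical $x$,
\begin{equation}\label{eq:ml}
\PP(\text{ML outputs }x)\le\exp\big(-n^{1-\theta_n-o(1)}\big)+2\exp\big(-n^{1/3}/2\big).
\end{equation}
If $a=b$, the graph is irrelevant and ML consists of $n$ independent tests. Each errs with probability $\frac12\sum_y\min(P_+(y),P_-(y))=\frac12n^{-\theta_n}$, so~\eqref{eq:ml} holds again.

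Finally, any detector $\hat x$ multiplied by a fair random sign equals $x$ with probability $\frac12\PP(\hat x=\pm x)$. Since the prior is uniform, this is at most the left side of~\eqref{eq:ml}.
\end{IEEEproof}

\subsection{Sufficient Conditions}

The detector is shown in Table~\ref{tab:alg}. Here $\sgn(0)=1$, $\mathbf I$ is the identity matrix, and $\mathbf J$ is the all-ones matrix. If the graph is at or below its own threshold, each node first guesses its label from its side information, and then takes a weighted vote among its neighbors' guesses. Otherwise, the graph finds the communities and the side information only names them.

\begin{table}[t]
\caption{Detector for arbitrary side information.}\label{tab:alg}
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|p{5.8in}|}
\hline
{\em Case 1: $(\sqrt a-\sqrt b)^2\le2$.}\\
\quad Output $\hat x_i=\sgn\big(h_i+T\sum_jA_{ij}\sgn(h_j)\big)$ for every $i$.\\
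\hline
{\em Case 2: $(\sqrt a-\sqrt b)^2>2$.}\\
\quad Let $B=A-\frac{p+q}2(\mathbf J-\mathbf I)$.\\
\quad Among matrices $Z\succeq0$ with unit diagonal, find one that maximizes $\langle B,Z\rangle$ to within $\frac1{2n}$.\\
\quad Of the two vectors $\pm(\sgn Z_{1j})_{j\le n}$, output one under which $\boldsymbol y$ is most likely.\\
\hline
\end{tabular}
\end{table}

\begin{theorem}\label{th:suf}
If $\liminf\theta_n>1$, the detector of Table~\ref{tab:alg} satisfies $\PP_x(\hat x=\pm x)\to1$ uniformly over typical $x$, and so achieves exact recovery.
\end{theorem}

\begin{IEEEproof}
Fix a typical $x$. Both cases use the same Chernoff bound.

\begin{lemma}\label{le:vote}
For each $j$ let $z_j\in\{\pm1\}$ be a function of $(x_j,y_j)$, with $\PP_x(z_j\ne x_j)\le\delta_n\to0$. Then for every fixed $\kappa\ge0$,
\[
\PP_x\Big(x_i\Big(h_i+T\sum_jA_{ij}z_j\Big)\le\kappa L\Big)\le n^{-\theta_n+\kappa+o(1)} .
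\]
\end{lemma}

\begin{IEEEproof}
Given $x$, the variables $y_i$, $A_{ij}$ and $z_j$ ($j\ne i$) are independent. For $t\in[0,1]$ and $p_{ij}\triangleq\EE_xA_{ij}$,
\[
\EE_xe^{-tTx_iA_{ij}z_j}=1+p_{ij}\big(\EE_xe^{-tTx_iz_j}-1\big)\le\exp\Big(p_{ij}\big(e^{-tTx_ix_j}-1\big)+pe^T\delta_n\Big).
\]
Each community has $(\frac12+o(1))n$ nodes, so the sum of these exponents over $j\ne i$ is
\[
L\big(u(t)-\tfrac a2\big)+L\big(v(t)-\tfrac b2\big)+o(L)=-Lg(t)+o(L).
\]
Condition on $y_i$ and apply Markov's inequality with the best $t$ for that outcome. The conditional probability of the event is at most $n^{\kappa+o(1)}\phi(x_ih_i)$; this also holds for $x_ih_i=+\infty$, when the event is impossible. Now average over $y_i$ using~\eqref{eq:theta}.
\end{IEEEproof}

{\bf Case 1.} Here $g(t)\le1$ for all $t$, so~\eqref{eq:r} gives $r(y)\ge\frac1n\min(P_+(y),P_-(y))$. The guess $z_j=\sgn(h_j)$ is wrong only at outcomes that are at least as likely under the wrong label as under the true one. Therefore
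\begin{equation}\label{eq:overlap}
\PP_x(z_j\ne x_j)\le\sum_y\min\big(P_+(y),P_-(y)\big)\le n^{1-\theta_n}\to0 .
\end{equation}
Lemma~\ref{le:vote} with $\kappa=0$ and a union bound give $\PP_x(\hat x\ne x)\le n^{1-\theta_n+o(1)}\to0$.

{\bf Case 2.} This is the classical result without side information. We have $g(\frac12)>1$, so $T>0$ and $a>2$. Apply Lemma~\ref{le:vote} to the same graph with constant side information, for which $h=0$ and the exponent is $g(\frac12)$. Take $z=x$ and $0<\kappa<g(\frac12)-1$. A union bound shows that $\min_iS_i>\kappa L/T$ with probability tending to one. This margin dominates the noise $W\triangleq A-\EE_xA$:

\begin{lemma}\label{le:norm}
If $a\ge1$, then $\PP_x\big(\|W\|\ge150\sqrt{\lceil aL\rceil}\big)\le2/n$, where $\|\cdot\|$ is the spectral norm.
\end{lemma}

\begin{IEEEproof}
The proof is in the Appendix.
\end{IEEEproof}

Suppose both bounds hold. Let $D$ be diagonal with $D_{ii}=x_i(Bx)_i=S_i+o(1)$, so that $(D-B)x=0$. Since $B=W+\frac{p-q}2(xx^\top-\mathbf I)$, every unit vector $w\perp x$ satisfies
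\[
w^\top(D-B)w\ge\min_iD_{ii}-\|W\|\ge1 .
\]
Thus $D-B\succeq\mathbf I-xx^\top/n$. Any $Z\succeq0$ with unit diagonal has $\langle D,Z\rangle=\tr D=\langle B,xx^\top\rangle$, and hence
\[
\langle B,xx^\top\rangle-\langle B,Z\rangle=\langle D-B,Z\rangle\ge n-\frac{x^\top Zx}n=\frac1n\sum_{i,j}(1-x_ix_jZ_{ij}).
\]
For the matrix found by the detector, the left side is at most $\frac1{2n}$, because $xx^\top$ is feasible. Every term of the last sum is nonnegative, because $|Z_{ij}|\le1$. So $x_ix_jZ_{ij}\ge\frac12$ for all $i,j$, and $\sgn Z_{1j}=x_1x_j$ for all $j$.
\end{IEEEproof}

\begin{remark}\label{rem:sign}
Under the hypothesis of Theorem~\ref{th:suf}, the detector also recovers the global sign whenever any detector can. In Case 1 it recovers $x$ itself. In Case 2, the graph has the same distribution under $x$ and $-x$, so the last step is the optimal test for an observer who is told the pair $\{x,-x\}$. The error probability of that test is at most that of any detector of $x$. By Markov's inequality it is also at most $\big(\sum_y\sqrt{P_+(y)P_-(y)}\big)^n$, which vanishes, for example, for any fixed $P_+\ne P_-$.
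\end{remark}

\begin{remark}
The threshold is the same if $x$ is uniform over exact bisections, as in the calculations of~\cite{SN}. Bisections are typical, so Theorem~\ref{th:suf} applies. For even $n$ they have total probability at least $\frac1{n+1}$, so the bound of Theorem~\ref{th:nec} grows by at most a factor $n+1$ and still vanishes when $\limsup\theta_n<1$.
\end{remark}

\section{Noisy Label Side Information}\label{sec:noisy}

It remains to evaluate $\theta_n$. Below, ``the threshold is $Q>Q_0$'' means that the detector of Table~\ref{tab:alg} achieves exact recovery if $Q>Q_0$, and that every detector fails with probability tending to one if $Q<Q_0$.

For $\beta\ge0$ let $\psi(\beta)\triangleq\max_{0\le t\le1}(g(t)+t\beta)$. This function is $1$-Lipschitz, $\psi(0)=\frac12(\sqrt a-\sqrt b)^2$, and by~\eqref{eq:r},
\begin{equation}\label{eq:rpsi}
r(y)=\max\big(P_+(y),P_-(y)\big)\,n^{-\psi(|h(y)|/L)}\qquad\text{when $h(y)$ is finite.}
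\end{equation}
In the notation of~\cite{SN}, let $\gamma\triangleq\sqrt{\beta^2+abT^2}$ and
\[
\eta(a,b,\beta)\triangleq a+b+\beta-\frac{2\gamma}T+\frac\beta T\log\frac{\gamma+\beta}{\gamma-\beta}.
\]
Then
\begin{equation}\label{eq:psi}
\psi(\beta)=\begin{cases}\frac12\eta(a,b,\beta)&\text{when }0\le\beta<\frac{T(a-b)}2,\\ \beta&\text{when }\beta\ge\frac{T(a-b)}2.\end{cases}
\end{equation}
Indeed, $g'(1)=-\frac{T(a-b)}2$, so in the second case the maximum is at $t=1$. In the first case it is at the stationary point, where $v-u=\beta/T$. Since $uv=ab/4$, there $u+v=\gamma/T$ and $e^{(2t-1)T}=v/u=\frac{\gamma+\beta}{\gamma-\beta}$. Substituting in $g(t)+t\beta$ gives $\eta/2$.

Now let $y_i=-x_i$ with probability $\alpha\in(0,\frac12)$ and $y_i=x_i$ otherwise. Put $c\triangleq\log\frac{1-\alpha}\alpha$.

\begin{corollary}[{\cite[Theorems 1 and 2]{SN}}]
If $c=(\beta+o(1))\log n$, the threshold is
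\[
\begin{cases}
(\sqrt a-\sqrt b)^2>2&\text{when }\beta=0,\\
\eta(a,b,\beta)>2&\text{when }0<\beta<\frac{T(a-b)}2,\\
\beta>1&\text{when }\beta\ge\frac{T(a-b)}2.
\end{cases}
\]
\end{corollary}

\begin{IEEEproof}
By~\eqref{eq:rpsi}, $n^{-\theta_n}=2(1-\alpha)n^{-\psi(c/L)}$, so $\theta_n\to\psi(\beta)$. Apply~\eqref{eq:psi} and Theorems~\ref{th:nec} and~\ref{th:suf}.
\end{IEEEproof}

Taking $t=\frac12$ gives $\psi(\beta)\ge\psi(0)+\beta/2$, so the phase transition improves exactly when $\beta>0$.

\section{Partially Revealed Labels}

Let $y_i=0$ with probability $\epsilon\in(0,1)$ and $y_i=x_i$ otherwise.

\begin{corollary}[{\cite[Theorems 3 and 4]{SN}}]
If $\log\epsilon=-(\beta+o(1))\log n$ with $\beta\ge0$, the threshold is $(\sqrt a-\sqrt b)^2+2\beta>2$.
\end{corollary}

\begin{IEEEproof}
Only the erasure has $r(y)>0$, and its LLR is zero. Hence $n^{-\theta_n}=\epsilon\,n^{-\psi(0)}$ and $\theta_n\to\psi(0)+\beta$.
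\end{IEEEproof}

\section{Side Information with Multiple Features}\label{sec:features}

Let $y_i$ be a vector of $K$ features with finite alphabets, independent given the label.

\subsection{Fixed Number of Features}

Let $K$ and the alphabets be fixed, while the distributions vary with $n$. For an outcome $y$, the functions $f_1,f_2,f_3$ of~\cite{SN} are $h(y)$, $\log P_+(y)$ and $\log P_-(y)$. Define
\[
e_n(y)\triangleq\psi\Big(\frac{|f_1|}L\Big)-\frac{\max(f_2,f_3)}L,
\]
with $e_n(y)\triangleq\infty$ if $P_+(y)P_-(y)=0$.

\begin{corollary}[{\cite[Theorem 5]{SN}}]
If some sequence of outcomes $y^{(n)}$ has $\limsup e_n(y^{(n)})<1$, every detector fails with probability tending to one. If every outcome $y$ has $\liminf e_n(y)>1$, the detector of Table~\ref{tab:alg} achieves exact recovery.
\end{corollary}

\begin{IEEEproof}
By~\eqref{eq:rpsi}, $r(y)=n^{-e_n(y)}$. The number of outcomes is fixed, so $\theta_n=\min_ye_n(y)+o(1)$.
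\end{IEEEproof}

Explicitly, suppose $|f_1|=(\beta+o(1))L$ and $\max(f_2,f_3)=-(\beta'+o(1))L$ along a sequence of outcomes. Then $e_n\to\psi(\beta)+\beta'$, and by~\eqref{eq:psi} that sequence imposes the condition
\[
\begin{cases}
(\sqrt a-\sqrt b)^2+2\beta'>2&\text{when }\beta=0,\\
\eta(a,b,\beta)+2\beta'>2&\text{when }0<\beta<\frac{T(a-b)}2,\\
\beta+\beta'>1&\text{when }\beta\ge\frac{T(a-b)}2.
\end{cases}
\]
The first two lines, each with $\beta'=0$ and with $\beta'>0$, are the four items of~\cite[Theorem 5]{SN}. The third covers the case whose converse was left open in~\cite[Remark 3]{SN} and later settled in~\cite{SN19}.

\subsection{Growing Number of Features}

Let the features be identically distributed given the label, with positive probabilities that do not depend on $n$.

\begin{corollary}[{\cite[Theorem 6]{SN}}]
If $K=o(\log n)$, the threshold is $(\sqrt a-\sqrt b)^2>2$.
\end{corollary}

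\begin{IEEEproof}
Uniformly in $y$ we have $|h(y)|=O(K)=o(L)$. Hence $\phi(x_ih_i)=n^{-\psi(0)+o(1)}$, and~\eqref{eq:theta} gives $\theta_n\to\psi(0)$.
\end{IEEEproof}

\appendix[Proof of Lemma~\ref{le:norm}]

Following~\cite{BvH,LvHY}, we compare $W$ with a small dense matrix. Put $d\triangleq\lceil aL\rceil$, so that $L\le d\le n$. Let $Y$ be a symmetric $2d\times2d$ matrix with zero diagonal, whose entries above the diagonal are independent and equal $2$ or $-1$ with probabilities $\frac13$ and $\frac23$. The entries of both matrices have mean zero. For $i\ne j$ and integers $k\ge2$,
\[
|\EE_xW_{ij}^k|\le p\le\frac dn,\qquad\EE Y_{ij}^k=\frac{2^k+2(-1)^k}3\ge1 .
\]

Expand $\EE_x\tr W^{2d}$ and $\EE\tr Y^{2d}$ as sums over closed walks of length $2d$. Group the walks by shape, that is, up to renaming of vertices. A shape that has a loop, or uses some edge exactly once, contributes zero to both sums. Any other shape has at most $d$ distinct edges. If it has $m$ vertices, it also has at least $m-1$ distinct edges, so $m\le d+1$. Its contribution for $W$ is at most $n^m(d/n)^{m-1}=n\,d^{m-1}$. Its contribution for $Y$ is at least $2d(2d-1)\cdots(2d-m+1)\ge2d\cdot d^{m-1}$. Therefore
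\[
\EE_x\|W\|^{2d}\le\EE_x\tr W^{2d}\le\frac n{2d}\,\EE\tr Y^{2d}\le n\,\EE\|Y\|^{2d}.
\]

By the usual volume bound, the unit sphere of $\mathbb R^{2d}$ has a $\frac14$-net $N$ with at most $9^{2d}$ points. Moving a unit vector to its nearest point of $N$ changes the quadratic form of $Y$ by at most $\frac12\|Y\|$, so $\|Y\|\le2\max_{w\in N}|w^\top Yw|$. For a unit vector $w$, the independent terms of $w^\top Yw=\sum_{i<j}2w_iw_jY_{ij}$ have squared ranges summing to at most $18$. Hoeffding's inequality gives $\PP(|w^\top Yw|\ge s)\le2e^{-s^2/9}$, and integrating gives $\EE(w^\top Yw)^{2d}\le2\cdot9^d\,d!$. Hence
\[
\EE_x\|W\|^{2d}\le n\cdot2^{2d}\cdot9^{2d}\cdot2\cdot9^d\,d!\le2n\,(54\sqrt d)^{2d}.
\]
Since $54e<150$, Markov's inequality yields $\PP_x(\|W\|\ge150\sqrt d)\le2ne^{-2d}\le2/n$. \hfill\IEEEQED

\end{document}
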